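\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
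\DeclareMathOperator*{\colim}{colim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{On the telescope conjecture for cochains on spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C^*(X;k)$ be the commutative ring spectrum of cochains on a space $X$ with coefficients in a field. We prove the telescope conjecture for its module category when $X$ is any connected $H$-space of finite type, and we classify the smashing subcategories in terms of $H^*(X;k)$. No Noetherian hypothesis is needed, so the result applies to Eilenberg--Mac Lane spaces, loop spaces and infinite loop spaces. In positive characteristic it extends to free loop spaces and connected covers of simply connected finite complexes. Stratification, by contrast, fails for an $H$-space as soon as its mod $p$ cohomology is not Noetherian. We then show that the telescope conjecture is false for spaces in general: there is a simply connected space of finite type whose cochains have continuum many smashing subcategories with the same compact objects.
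\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

A localization of the category $\Mod_R$ of modules over a commutative ring spectrum is smashing if it is given by tensoring with an $R$-algebra. The basic examples are the finite localizations, obtained by killing a set of perfect modules. The generalized telescope conjecture for $R$, as formulated by Hovey, Palmieri, and Strickland \cite{HPS}, predicts that there are no others. It fails for the sphere spectrum, by work of Burklund, Hahn, Levy, and Schlank \cite{BHLS}. For discrete rings, Neeman \cite{Nee92} proved it in the Noetherian case and Keller \cite{Kel} found a non-Noetherian counterexample. Hrbek \cite{Hrb} has related the discrete case to separation properties of adic topologies.

For the cochains $R=C^*(X;\F_p)$ on a space, the conjecture has been approached through stratification, that is, through a classification of all localizing subcategories by subsets of $\Spec^h H^*(X;\F_p)$. This began with the work of Benson, Iyengar, and Krause on finite groups \cite{BIKa,BIKb} and of Benson and Greenlees on compact Lie groups \cite{BG}. Barthel, Castellana, Heard, and Valenzuela treated homotopical groups \cite{BCHV19}, Kac--Moody groups and $H$-spaces \cite{BCHV22}. Recently Castellana and G\'omez \cite{CG} treated all $p$-local compact groups and a large class of infinite discrete groups.

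These classifications by cohomology all concern spaces whose cohomology ring is Noetherian. For $H$-spaces this is a severe restriction. It excludes $K(\Z/p,n)$ for $n\ge2$, $BU$, $\Omega S^3$ and $Q_0S^0$, for instance. It is therefore natural to ask what remains true without it.

\begin{quest*}
Does the telescope conjecture hold for $\Mod_{C^*(X;\F_p)}$ when the cohomology of $X$ is not Noetherian?
\end{quest*}

We show that the answer is yes for all connected $H$-spaces of finite type, and no in general.

\subsection*{Main results}

Let $k$ be any field. Our first theorem removes the Noetherian hypothesis from the telescope conjecture for $H$-spaces obtained in \cite{BCHV22}.

\begin{thma}[Theorem \ref{thm:hopf}]
Let $X$ be a connected $H$-space of finite type. Then $\Mod_{C^*(X;k)}$ satisfies the telescope conjecture, and its smashing subcategories correspond bijectively to the Thomason subsets of $\Spec^hH^*(X;k)$.
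\end{thma}

In positive characteristic the conclusion passes to total spaces of fibrations. This covers free loop spaces and connected covers of simply connected finite complexes.

\begin{thmb}[Theorem \ref{thm:fib}]
Suppose that $k$ has characteristic $p>0$. The conclusion of Theorem A holds for every space $X$ which fibers over a simply connected finite-dimensional complex with fiber a connected $H$-space of finite type.
\end{thmb}

Theorem A cannot be deduced from a stratification theorem. The next result is a converse to \cite[Theorem B]{BCHV22}, which asserts stratification for connected $H$-spaces with Noetherian mod $p$ cohomology.

\begin{thmc}[Theorem \ref{thm:notstrat}]
Let $X$ be a connected $H$-space of finite type whose mod $p$ cohomology is not Noetherian. Then there is a non-zero $C^*(X;\F_p)$-module $I$ with $I\otimes I\simeq0$. In particular, no notion of support which satisfies the tensor product formula classifies the localizing subcategories.
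\end{thmc}

Finally, some hypothesis on $X$ is necessary.

\begin{thmd}[Theorem \ref{thm:counter}]
For every field $k$ there is a simply connected space $Y$ of finite type with the following properties.
\begin{enumerate}
\item The only smashing subcategories of $\Mod_{C^*(Y;k)}$ are the two trivial ones.
\item The category $\Mod_{C^*(Y\times\CP;k)}$ has $2^{\aleph_0}$ distinct smashing subcategories which all contain the same perfect modules.
\end{enumerate}
\end{thmd}

Thus the telescope conjecture fails for cochains on a space, and it is not preserved by products. Moreover, the dimension hypothesis in Theorem B cannot be dropped.

\subsection*{Outline of the methods}

The local objects of a localization are closed under limits. When $X$ is an $H$-space, the cochains $C^*(X;E)$ with values in a $C^*(X)$-module $E$ carry a twisted module structure, in which they are a limit of copies of $E$. So this construction preserves local objects. We use it twice.

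First, suppose that $E$ is concentrated at a single prime. We show that $C^*(X;E)$ has \emph{flat} cohomology. Hence a smashing localization which is non-zero at a prime is the identity after localizing there. Completions play a similar role for discrete local rings in \cite{Hrb}.

In infinite Krull dimension this does not finish the proof, because one has to pass from stalks to a global statement. Here the construction is used a second time. It shows that certain annihilator ideals are invariant under all translations of $X$ outside finitely many directions. An argument going back to Milnor and Moore \cite{MM} then makes these ideals finitely generated, and the problem is reduced to primes of finite height.

For Theorem D we use Krause's principle \cite{Kra} that smashing subcategories are governed by idempotent ideals of maps between compact objects. Keller's example comes from an idempotent ideal of a ring. In a connected graded ring, a class of fixed degree cannot be divided indefinitely. We get around this by inverting the generator $g$ of $H^*(\CP)$ and working modulo elements $ga-b$. A chain of relations $bt_j=at_{j+1}$ then makes a class of fixed degree congruent to a class of arbitrarily large degree, which we arrange to be a product. Iterating along a binary tree gives a non-zero idempotent ideal. The main work is to realize these relations by a space without killing the class.

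\subsection*{Organization of the paper}

Section \ref{sec:smashing} reviews smashing subcategories and proves an abstract criterion for the telescope conjecture. Section \ref{sec:algebra} contains the algebra needed to apply it. Theorems A, B, and C are proved in Section \ref{sec:hopf}. Section \ref{sec:counter}, which depends only on the review in Section \ref{sec:smashing}, contains the proof of Theorem D.

\subsection*{Notation and conventions}

\begin{itemize}
\item We fix a field $k$ and omit it from the notation for cochains and cohomology of spaces. A space has finite type if each $H^n(X)$ is finite-dimensional. The product of an $H$-space has a two-sided unit up to homotopy, and need not be associative.
\item Gradings are cohomological: $H^n(M)=\pi_{-n}M$ for a spectrum $M$. Elements, ideals and modules over graded rings are homogeneous. Products and duals are formed in the graded sense, with the Koszul sign rule. We write $M^\vee=\Hom_k(M,k)$.
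\item We work with $\infty$-categories of modules. We write $\Thick(M)$, $\Loc(M)$ and $\Coloc(M)$ for the thick, localizing and colocalizing subcategories generated by $M$.
\item For $f\in H^*(R)$, the cofiber of $f$ on an $R$-module $M$ is $M/f$. For a finite sequence $\mathbf f=(f_1,\dots,f_r)$, the Koszul object is $K(\mathbf f)=R/f_1\otimes\dots\otimes R/f_r$, and $\cV(\mathbf f)$ is the set of primes containing $\mathbf f$. A Thomason subset is a union of sets $\cV(\mathbf f)$.
\end{itemize}

\section{Smashing subcategories and Koszul objects}\label{sec:smashing}

In this section $R$ is a commutative ring spectrum and $H=H^*(R)$. After a short review, we give two conditions on $R$ which together imply the telescope conjecture.

\subsection{Smashing localizations}\label{ssec:review}

We recall some standard facts from \cite[Section 3.3]{HPS} and \cite{BF}. A localizing subcategory of $\Mod_R$ is \emph{smashing} if it is the kernel of an exact localization functor $L$ which preserves colimits. In that case $L\simeq A\otimes-$ for the commutative $R$-algebra $A=LR$. The fiber $C$ of $R\to A$ satisfies $C\otimes A\simeq0$, and the map $C\otimes C\to C$ is an equivalence. A module $M$ is local if and only if $C\otimes M\simeq0$, and the local modules are closed under limits and colimits. Two smashing subcategories, with associated pairs $(C,A)$ and $(C',A')$, are equal if and only if $C\otimes A'\simeq0\simeq C'\otimes A$.

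Any set of perfect modules generates a smashing subcategory. The corresponding localization is called \emph{finite}, and its formation commutes with base change. The \emph{telescope conjecture} for $R$ states that every smashing localization is finite.

For a Thomason subset $Z\subseteq\Spec^h H$, let $\cS_Z$ be the localizing subcategory generated by the $K(\mathbf f)$ with $\cV(\mathbf f)\subseteq Z$. Let $\rho\colon\Spc(\Mod_R^\omega)\to\Spec^hH$ be Balmer's comparison map. It is surjective when $H$ is coherent \cite[Theorem 7.3]{Bal10}.

\begin{lem}\label{lem:classify}
Suppose that $\rho$ is surjective and that every smashing subcategory is generated by Koszul objects. Then $Z\mapsto\cS_Z$ is a bijection from Thomason subsets to smashing subcategories.
\end{lem}
\begin{proof}
Two sets of perfect modules generate the same localizing subcategory if and only if their supports in $\Spc(\Mod_R^\omega)$ have the same union \cite{Bal05,BF}. The support of $K(\mathbf f)$ is $\rho^{-1}\cV(\mathbf f)$. So a family $K(\mathbf f_i)$ generates $\cS_Z$ for $Z=\bigcup_i\cV(\mathbf f_i)$. Moreover, $\cS_Z$ determines $\rho^{-1}(Z)$, and hence $Z$.
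\end{proof}

\subsection{An abstract criterion for the telescope conjecture}

Residue fields need not exist in $\Mod_R$, so we use the following substitute.

\begin{defn}
Let $\fp$ be a prime of $H$. An associative $R$-algebra $E\not\simeq0$ is \emph{$\fp$-primary} if each element of $\fp$ acts nilpotently on $H^*(E)$ and each element outside $\fp$ acts invertibly.
\end{defn}

For such an algebra the ideal $\fp H^*(E)$ is generated by graded-central nilpotent elements. Hence $\fp H^*(E)\ne H^*(E)$.

\begin{lem}\label{lem:primary}
Let $A$ be a commutative $R$-algebra and $\fp$ a prime such that $A\otimes K(\mathbf f)\not\simeq0$ for every finite sequence $\mathbf f$ in $\fp$. Then there are a prime $\fq\supseteq\fp$ and a $\fq$-primary algebra which is an $A$-module.
\end{lem}
\begin{proof}
For a set $\Sigma$ of elements of $H$, put $E_\Sigma=A\otimes\bigotimes_{f\in\Sigma}\End_R(R/f)$. This is a filtered colimit of finite tensor products, and an algebra vanishes exactly when its unit does. So $E_\Sigma\not\simeq0$ if and only if $A\otimes K(\mathbf f)\not\simeq0$ for all finite $\mathbf f$ in $\Sigma$. By Zorn's lemma there is a maximal set $\Sigma\supseteq\fp$ with this property.

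If $f\in\Sigma$, then $f^2$ acts as zero on $E_\Sigma$. If $f\notin\Sigma$, then $E_\Sigma/f\simeq0$ by maximality, so $f$ acts invertibly. The elements acting nilpotently therefore generate a prime $\fq\supseteq\fp$, and $E_\Sigma$ is $\fq$-primary.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $R$ satisfies the following two conditions.
\begin{enumerate}
\item For every prime $\fp$ and every $\fp$-primary algebra $E$, there is $T\in\Coloc(E)$ such that $H^*(T)$ is flat over $H$ and $\fp H^*(T)\ne H^*(T)$.
\item Let $L'$ be a finite localization, $N$ a perfect module, and $x$ a non-zero element in the image of $H^*(N)\to H^*(L'N)$. Then $\Ann_H(x)$ is contained in a prime of finite height.
\end{enumerate}
Then every smashing subcategory of $\Mod_R$ is generated by Koszul objects.
\end{prop}
\begin{proof}
Let $C\to R\to A$ correspond to a smashing subcategory $\cS$. Let $L'=A'\otimes-$ be the finite localization which kills the Koszul objects contained in $\cS$. The fiber of $A'\to A$ is $C\otimes A'$, and we must show that it vanishes.

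\emph{Step 1: if $C_\fp\not\simeq0$, then $K(\mathbf f)\in\cS$ for some finite sequence $\mathbf f$ in $\fp$.} Suppose that there is no such sequence. By Lemma \ref{lem:primary} there is an $A$-local $\fq$-primary algebra $E$ with $\fq\supseteq\fp$. The module $T$ provided by (1) is $A$-local as well. By flatness,
\[
H^*(C)\otimes_HH^*(T)\cong H^*(C\otimes T)=0.
\]
Using flatness again, $H/\Ann(c)\otimes_HH^*(T)=0$ for every $c\in H^*(C)$. Since $\fq H^*(T)\neq H^*(T)$, this forces $\Ann(c)\not\subseteq\fq$. So $C_\fq\simeq0$, and hence $C_\fp\simeq0$.

\emph{Step 2: $(C\otimes A')_\fq\simeq0$ for every prime $\fq$ of finite height.} Let $\fq$ be a counterexample of minimal height, and put $M=(C\otimes A')_\fq$. The module $H^*(M)$ vanishes at all smaller primes, so every element of $\fq$ acts locally nilpotently on it. If $f\in\fq$, then $M/f$ is again non-zero and has the same property. Thus $M\otimes K(\mathbf f)\not\simeq0$ for all $\mathbf f$ in $\fq$. On the other hand $C_\fq\not\simeq0$, so Step 1 gives a sequence $\mathbf f$ in $\fq$ with $A'\otimes K(\mathbf f)\simeq0$. This is a contradiction.

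\emph{Step 3.} Write $C$ as a filtered colimit of perfect modules $P_\lambda$. Fix $\lambda$, let $N=\Hom_R(P_\lambda,R)$, and let $x\in H^0(N\otimes A')$ be the class of the composite $P_\lambda\to C\to R$. Its image in $H^0(N\otimes A)$ vanishes because $C\otimes A\simeq0$. If $x\neq0$, then by (2) it stays non-zero after localization at some prime $\fq$ of finite height. This is impossible, since $(N\otimes A')_\fq\to(N\otimes A)_\fq$ is an equivalence by Step 2.

So every map $P_\lambda\to R$ becomes null after tensoring with $A'$. Passing to the colimit, $C\otimes C\otimes A'\to C\otimes A'$ is zero on cohomology. It is also an equivalence, so $C\otimes A'\simeq0$.
\end{proof}

\section{The cohomology of Hopf spaces}\label{sec:algebra}

This section is purely algebraic. Let $H$ be a connected graded-commutative $k$-algebra of finite type, with augmentation $\epsilon$. Let $\Delta\colon H\to H\otimes H$ be an algebra map with $(\epsilon\otimes1)\Delta=\mathrm{id}=(1\otimes\epsilon)\Delta$.

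\subsection{Finite stages}

A \emph{finite stage} of $H$ is the subalgebra $B$ generated by $H^{\le d}$, for some $d$. It is Noetherian and satisfies $\Delta(B)\subseteq B\otimes B$. We write $B^+$ for its augmentation ideal. The following is a version of the freeness theorem of Milnor and Moore \cite{MM}.

\begin{lem}\label{lem:free}
Let $B$ be a finite stage.
\begin{enumerate}
\item $H$ is a free $B$-module.
\item If an ideal $\fa\subseteq H$ satisfies $\Delta(\fa)\subseteq B^+H\otimes H+H\otimes\fa$, then $\fa=(\fa\cap B)H$. In particular, $\fa$ is finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\overline H=H/B^+H$, and choose elements $w_i\in H$ lifting a basis $\overline w_i$ of $\overline H$. They generate $H$ over $B$, by induction on the degree. Let $\delta\colon H\to\overline H\otimes H$ be the algebra map induced by $\Delta$. Then $\delta(b)=1\otimes b$ for $b\in B$, and
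\[
\delta(w_i)-\overline w_i\otimes1\in\overline H^{<|w_i|}\otimes H.
\]
Consider $h=\sum w_ib_i$ with $b_i\in B$ not all zero, and let $n$ be the largest degree of a $w_i$ with $b_i\ne0$. The component of $\delta(h)$ in $\overline H^n\otimes H$ is $\sum_{|w_i|=n}\overline w_i\otimes b_i$. Hence $h\neq0$, which proves (1). If $h\in\fa$, then $\delta(h)\in\overline H\otimes\fa$, so $b_i\in\fa$ whenever $|w_i|=n$. Subtracting these terms and inducting on $n$ proves (2).
\end{proof}

\begin{cor}\label{cor:coherent}
The ring $H$ is coherent, and a prime which is minimal over a finitely generated ideal has finite height.
\end{cor}
\begin{proof}
A finitely generated ideal is extended from a finite stage, over which $H$ is flat. It is therefore finitely presented.

Let $\fq$ be minimal over $(h_1,\dots,h_r)$, and let $B$ be any finite stage containing the $h_i$. By going-down, $\fq\cap B$ is minimal over $(h_1,\dots,h_r)B$. So it has height at most $r$, by Krull's theorem. A finite strict chain of primes of $H$ remains strict in some finite stage, so $\fq$ has height at most $r$.
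\end{proof}

\subsection{Flat completions}

For an $H$-module $M$, put
\[
\widehat M=\Hom_k(H^\vee,M)\cong\prod_nH^n\otimes M.
\]
This is a module over $H\otimes H$, with the second factor acting on $M$. We regard it as an $H$-module through $\Delta$. The projection $\widehat M\to M$ is $H$-linear and surjective.

\begin{prop}\label{prop:flat}
Let $\fp$ be a prime. Suppose that each element of $\fp$ acts nilpotently on $M$ and that each element outside $\fp$ acts invertibly. Then $\widehat M$ is flat over $H$.
\end{prop}
\begin{proof}
Any finite linear relation has its coefficients in a finite stage. So it suffices to prove flatness over each finite stage $B$. By Lemma \ref{lem:free}(1), the $B$-module $\widehat M$ is a product of shifts of $T(M)=\Hom_k(B^\vee,M)$, where $B$ again acts through $\Delta$. Products of flat modules over a Noetherian ring are flat, so it is enough to show that $T(M)$ is flat over $B$.

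Let $\fq=\fp\cap B$, with graded residue field $\kappa$. Since $\fq$ is finitely generated, some power of it annihilates $M$. Thus $M$ has a finite filtration by $B$-submodules whose quotients are $\kappa$-modules. Every $\kappa$-module is a retract of a product of shifts of $\kappa$. The functor $T$ is exact and preserves products, so it remains to consider $T(\kappa)$.

Now $T(\kappa)$ is the completion of the Noetherian graded ring $D=B\otimes\kappa$ at the ideal $B^+D$, so it is flat over $D$. The action of $B$ is through $b\mapsto\sigma(b\otimes1)$, where $\sigma$ is the $\kappa$-linear ring endomorphism of $D$ induced by $\Delta$. We have $\sigma(b\otimes1)-b\otimes1\in B^{<|b|}\otimes\kappa$, so $\sigma$ is an automorphism. As $B\to B\otimes\kappa$ is flat, the claim follows.
\end{proof}

\section{The telescope conjecture for Hopf spaces}\label{sec:hopf}

We now verify the two conditions of Proposition \ref{prop:criterion} for cochains on an $H$-space. We then descend the result along fibrations and compare it with stratification.

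\subsection{Convolution}

Let $X$ be a connected $H$-space of finite type, and put $R=C^*(X)$ and $H=H^*(X)$. The base point makes $k$ an $R$-algebra. The product of $X$ gives a map of commutative $k$-algebras
\[
\Delta\colon R\longrightarrow C^*(X\times X)\simeq R\otimes_kR,
\]
and Section \ref{sec:algebra} applies to $H$. If $G$ and $M$ are $R$-modules, then $G\otimes_kM$ and $\Hom_k(G,M)$ are modules over $R\otimes_kR$, with the second factor acting on $M$. Restricting along $\Delta$, we obtain $R$-modules which we denote by
\[
G\ast M\qquad\text{and}\qquad[G,M].
\]
The unit law gives $k\ast M\simeq M\simeq[k,M]$. The functor $-\ast M$ preserves colimits, and $[-,M]$ turns colimits into limits.

\begin{lem}\label{lem:coloc}
Let $P$ be a perfect $R$-module and $M$ any $R$-module. Then $P^\vee\in\Loc(k)$ and $[P^\vee,M]\in\Coloc(M)$. The natural map $P\ast M\to[P^\vee,M]$ is injective on cohomology.
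\end{lem}
\begin{proof}
Since $X$ has finite type, $R^\vee\simeq C_*(X)$. As an $R$-module this is the colimit, indexed by $X$, of the chains on the points of $X$. Each of these modules is equivalent to $k$ because $X$ is connected. Hence $P^\vee\in\Thick(R^\vee)\subseteq\Loc(k)$, and the second claim follows. On cohomology, the map in the last claim is the injection $H^*(P)\otimes H^*(M)\to\Hom_k(H^*(P)^\vee,H^*(M))$.
\end{proof}

\begin{prop}\label{prop:ann}
Let $L$ be an exact localization of $\Mod_R$ and $N$ a perfect module. If $x$ lies in the image of $H^*(N)\to H^*(LN)$, then $\fa=\Ann_H(x)$ is finitely generated.
\end{prop}
\begin{proof}
Let $x$ be the image of $\alpha\in H^*(N)$. Write $k$ as a filtered colimit of perfect modules $P_\lambda$ under $R$, and write $1\in H^0(P_\lambda)$ for the image of the unit. Then $N\simeq k\ast N\simeq\colim_\lambda P_\lambda\ast N$. Since $N$ and $R$ are compact, for some $P=P_\lambda$ the identity of $N$ lifts to a map $N\to P\ast N$ which sends $\alpha$ to $1\otimes\alpha$. Consider the composite
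\[
N\longrightarrow P\ast N\longrightarrow P\ast LN\longrightarrow[P^\vee,LN].
\]
Its target is $L$-local by Lemma \ref{lem:coloc}, so it factors through $LN$. Hence $\fa$ annihilates the image of $\alpha$. The last map is injective on cohomology, so
\[
\Delta(h)\cdot(1\otimes x)=0\quad\text{in }H^*(P)\otimes H^*(LN)
\]
for all $h\in\fa$. In other words, $\Delta(\fa)\subseteq\fb\otimes H+H\otimes\fa$, where $\fb$ is the annihilator of $1\in H^0(P)$.

The ring $H$ is coherent, so $H^*(P)$ is finitely presented and $\fb$ is finitely generated. Moreover $\fb\subseteq H^+$, because $1$ has non-zero image in $k$. Thus $\fb\subseteq B^+H$ for some finite stage $B$, and Lemma \ref{lem:free}(2) applies.
\end{proof}

\begin{thm}\label{thm:hopf}
Let $X$ be a connected $H$-space of finite type. Then $Z\mapsto\cS_Z$ is a bijection from the Thomason subsets of $\Spec^hH^*(X)$ to the smashing subcategories of $\Mod_{C^*(X)}$. In particular, the telescope conjecture holds for $C^*(X)$.
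\end{thm}
\begin{proof}
Let $E$ be a $\fp$-primary algebra and put $T=[R^\vee,E]$. Then $T\in\Coloc(E)$ by Lemma \ref{lem:coloc}, and $H^*(T)=\widehat{H^*(E)}$ is flat by Proposition \ref{prop:flat}. It surjects onto $H^*(E)$, so $\fp H^*(T)\neq H^*(T)$. This verifies condition (1) of Proposition \ref{prop:criterion}. Condition (2) follows from Proposition \ref{prop:ann} and Corollary \ref{cor:coherent}. Since $H$ is coherent, Lemma \ref{lem:classify} finishes the proof.
\end{proof}

\subsection{Descent along fiber sequences}

The next argument follows the descent along fiber sequences in \cite[Section 4]{BCHV22}, with smashing subcategories in place of stratification.

\begin{thm}\label{thm:fib}
Suppose that $k$ has characteristic $p>0$. Let $F\to X\to Y$ be a fiber sequence in which $F$ is a connected $H$-space of finite type and $Y$ is a simply connected finite-dimensional complex. Then the conclusion of Theorem \ref{thm:hopf} holds for $X$.
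\end{thm}
\begin{proof}
Filter $X$ by the preimages of the skeleta of $Y$. This gives a finite filtration of the module $C^*(X)$ whose layers are products of shifts of $C^*(F)$, and hence are $C^*(F)$-modules. It follows that base change along $C^*(X)\to C^*(F)$ detects zero objects.

The Serre spectral sequence has finitely many columns. Therefore the kernel of $H^*(X)\to H^*(F)$ is nilpotent, and every class of even degree in $H^*(F)$ has a $p$-power in the image. So this map induces a homeomorphism on $\Spec^h$. In particular, the comparison map $\rho$ is surjective for $X$, since it is surjective for $F$.

Let $(C,A)$ correspond to a smashing subcategory of $\Mod_{C^*(X)}$. By Theorem \ref{thm:hopf}, its base change to $C^*(F)$ is generated by Koszul objects $K(\mathbf f_i)$. Replacing the entries of $\mathbf f_i$ by powers does not change $\cV(\mathbf f_i)$, so we may assume that they lift to $H^*(X)$. Let $(C',A')$ correspond to the subcategory generated by the Koszul objects on these lifts. Then $C\otimes A'$ and $C'\otimes A$ vanish after base change to $C^*(F)$, so they vanish. Now apply Lemma \ref{lem:classify}.
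\end{proof}

\subsection{Failure of stratification}

The module in the next theorem is the analogue of the tensor-nilpotent objects found by Neeman \cite{Nee00} and by Dwyer and Palmieri \cite{DP} over truncated polynomial rings.

\begin{thm}\label{thm:notstrat}
Let $k=\F_p$, and let $X$ be a connected $H$-space of finite type such that $H^*(X)$ is not Noetherian. Then the non-zero module $I=C_*(X)$ satisfies $I\otimes I\simeq0$ and $\Loc(I)\subsetneq\Loc(k)$.
\end{thm}
\begin{proof}
We have $I\in\Loc(k)$ by Lemma \ref{lem:coloc}, and $k\otimes_Rk\not\simeq0$. So it suffices to prove $k\otimes_RI\simeq0$. By the K\"unneth spectral sequence, this follows once $\Tor^H(k,H^\vee)=0$.

By Borel's theorem \cite[Theorem 7.11]{MM}, the algebra $H$ is a tensor product of monogenic algebras $H_i\ne k$. There are infinitely many factors, as $H$ is not Noetherian. The module $H^\vee$ is spanned by tensors of elements of the $H_i^\vee$, almost all of which are the augmentations $\epsilon_i$. Hence
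\[
\Tor^H(k,H^\vee)\cong\colim_m\ \bigotimes_{i\le m}\Tor^{H_i}(k,H_i^\vee)\otimes\bigotimes_{i>m}H_i^\vee .
\]
Each $\epsilon_i$ lies in $H_i^+H_i^\vee$, so it maps to zero in $\Tor^{H_i}(k,H_i^\vee)$. The colimit therefore vanishes.
\end{proof}

If a notion of support satisfies the tensor product formula, then $I$ has the same support as $I\otimes I\simeq0$. It then cannot distinguish $\Loc(I)$ from the zero subcategory. This completes the proof of Theorem C.

\subsection{Examples}

\begin{ex}
Theorem \ref{thm:hopf} applies to $K(\Z/p,n)$ and $K(\Z,n)$ for $n\geq1$, to $BU$ and $BO$, and to $\Omega Y$ for every simply connected space $Y$ of finite type. It also applies to $Q_0S^0$ and $BGL(\F_q)^+$. The plus construction does not change cochains, so the telescope conjecture holds for $C^*(B\Sigma_\infty)$ and $C^*(BGL(\F_q))$.
\end{ex}

\begin{ex}
Let $Y$ be a simply connected finite complex. Its free loop space fibers over $Y$ with fiber $\Omega Y$. Its $n$-connected cover fibers over $Y$ with fiber $\Omega P_nY$, where $P_nY$ is the Postnikov section. Theorem \ref{thm:fib} applies to both.
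\end{ex}

\section{A counterexample to the telescope conjecture}\label{sec:counter}

In this section we prove Theorem D. We first construct an operation on spaces which writes a given class as a product of two classes of the same kind. We then iterate it.

\subsection{Periodic cochains}

Let $g\in H^2(\CP)$ be a generator, and put $\Lambda=C^*(\CP)[g^{-1}]$. Its cohomology is the graded field $k[g^{\pm1}]$. For a space $Y$ of finite type, put
\[
\Lambda_Y=C^*(Y)\otimes_k\Lambda\simeq C^*(Y\times\CP)[g^{-1}].
\]
Multiplication by $g$ trivializes $\Sigma^2$ on $\Lambda$-modules, so we omit even shifts of such modules.

For even $d\ge4$, let $S_d=S^d\times S^{d+2}\times S^d$. Let $a$, $b$, $y$ be the classes pulled back from the three factors. Given a space $Y$ of finite type with a map to $S_d$, define
\[
N_Y=\Lambda_Y/(ga-b),\qquad x_Y\colon\Lambda_Y\xrightarrow{\ ay\ }\Lambda_Y\longrightarrow N_Y .
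\]
We call $Y$ \emph{essential} if $x_Y\neq0$. The space $S_d$ is essential, since a multiple of $ga-b$ which involves the monomial $ay$ also involves $by$.

\begin{prop}\label{prop:gadget}
Let $d,d'\ge4$ be even, and put $B=S^d\times S^{d+2}\times S_{d'}\times S_{d'}$. There is a fibration $E\to B$ with a section, whose fibers are $(d-1)$-connected finite complexes, together with a map $E\to S^d$, such that the following holds. For a space $Y$ of finite type over $S_{d'}$, let
\[
\Gamma(Y)=(S^d\times S^{d+2}\times Y\times Y)\times_BE.
\]
Regard it as a space over $S_d$ by means of the first two coordinates and the map $E\to S^d$. Let $p_1,p_2\colon\Gamma(Y)\to Y$ be the projections. Then:
\begin{enumerate}
\item $x_{\Gamma(Y)}$ factors through $p_1^*x_Y\otimes p_2^*x_Y$;
\item if $Y$ is essential, then so is $\Gamma(Y)$.
\end{enumerate}
\end{prop}

\subsection{Realizing the factorization}

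We need some fiberwise homotopy theory, for which we refer to \cite{CJ}. Let $\bS$ be the sphere spectrum and $B$ a finite complex. Write $\bS^B=C^*(B;\bS)$, so that $k\otimes\bS^B\simeq C^*(B)$. An ex-space over $B$ is a fibration with a section. It is \emph{cellular} if it is built from the spheres $S^j_B=B\times S^j$ by finitely many fiberwise wedges and mapping cones.

The relative cochains $\bS(E)=C^*(E,B;\bS)$ of an ex-space form an $\bS^B$-module. This functor sends $S_B^j$ to $\Sigma^{-j}\bS^B$ and cofiber sequences to fiber sequences. Induction over the cells gives the following two facts.
\begin{enumerate}
\item[(a)] For cellular $E$ and $E'$, fiberwise homotopy classes of maps $\Sigma^sE\to\Sigma^sE'$ correspond bijectively to homotopy classes of module maps $\bS(E')\to\bS(E)$ when $s$ is large. This is the fiberwise Freudenthal theorem. Hence every finite cell $\bS^B$-module, and every map between two of them, is realized by cellular ex-spaces after a sufficiently large shift.
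\item[(b)] If $E$ is cellular and $B_1\to B$ is any map, then there is an equivalence of $C^*(B_1)$-modules
\[
C^*(B_1\times_BE)\simeq C^*(B_1)\oplus\bigl(\bS(E)\otimes_{\bS^B}C^*(B_1)\bigr).
\]
\end{enumerate}
A map $c\colon B\to S^j$ defines a fiberwise map $S^0_B\to S^j_B$. Its suspensions induce multiplication by the stable cohomotopy class of $c$.

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
Put $B'=S_{d'}\times S_{d'}$. Let $a',b',y'$ and $a'',b'',y''$ be the classes coming from its two factors, and let $a,b$ be the classes coming from $S^d\times S^{d+2}$. We use the same names in stable cohomotopy. Put
\[
N'=\Lambda_{B'}/(ga'-b')\otimes\Lambda_{B'}/(ga''-b''),\qquad z=a'y'a''y'',\qquad f=ga-b,
\]
and let $u\in H^0(N')$ be the bottom class. Then $zu$ is the tensor product of the maps $x$ of the two factors of $B'$. For an $\bS^B$-module $M$ we write $\widetilde M=M\otimes_{\bS^B}\Lambda_B$.

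\emph{Step 1: a spherical model for $N'$.} Take the free associative ring spectrum on a class $\tau$ of degree $2$, and let $\bS[\tau^{\pm1}]$ be its localization at $\tau$. There is an equivalence of associative $k$-algebras $k\otimes\bS[\tau^{\pm1}]\simeq\Lambda$ with $\tau\mapsto g$.

The classes $\tau a'-b'$ and $\tau a''-b''$ commute in the cohomology of the ring spectrum $\bS^{B'}\otimes\bS[\tau^{\pm1}]$. They therefore define a homotopy commutative square of free modules of rank one. Choose a homotopy, let $W$ be the total cofiber, and let $w$ be its bottom class. Then $k\otimes W$ and $N'$ are total cofibers of squares of free $\Lambda_{B'}$-modules with the same maps. The homotopies filling such a square form a torsor under an odd cohomology group of $\Lambda_{B'}$, which is zero. Hence $k\otimes W\simeq N'$, with $w$ corresponding to $u$.

Let $M$ be the cofiber of the $\bS^B$-linear self-map $a\tau-b$ of $\bS^B\otimes_{\bS^{B'}}W$. By construction,
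\begin{equation}\label{eq:chain}
b\cdot\tau^jw=a\cdot\tau^{j+1}w\quad\text{in }H^*(M)\text{ for all }j\in\Z.
\end{equation}

\emph{Step 2: there are $\Lambda_{B'}$-linear maps}
\[
N'\xrightarrow{\ \varphi\ }\widetilde M/f\xrightarrow{\ \theta\ }N'\qquad\text{\emph{with}}\quad\varphi(u)=aw,\quad\theta(aw)=u.
\]
Let $\Lambda^e=\Lambda\otimes_k\Lambda^{\mathrm{op}}$. Its cohomology is $k[g^{\pm1},\tau^{\pm1}]$, where $\tau$ now denotes the right action of $g$. The algebra $\cA=C^*(S^d\times S^{d+2})\otimes_k\Lambda^e$ is free over $\Lambda^e$ on $1,a,b,ab$. Consider the $\cA$-module $Q=(\cA/(a\tau-b))/f$. By Step 1 we have $\widetilde M/f\simeq Q\otimes_\Lambda N'$. It therefore suffices to construct bimodule maps $\Lambda\to Q\to\Lambda$ with $1\mapsto a\mapsto1$.

The bimodule $\Lambda$ is the cofiber of $g-\tau$ on $\Lambda^e$. The class $a(g-\tau)=f-(a\tau-b)$ vanishes in $H^*(Q)$, so the first map exists.

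For the second, define a $\Lambda^e$-linear map $\cA\to\Lambda$ by
\[
1\mapsto0,\qquad a\mapsto1,\qquad b\mapsto g,\qquad ab\mapsto0.
\]
On cohomology it kills the ideal generated by $a\tau-b$ and $ga-b$. As $\cA$ is free over $\Lambda^e$, the map extends over the two middle $\cA$-cells of $Q$. The top cell is attached along a map from an odd shift of $\cA$, and $H^*(\Lambda)$ is even. So the map extends to $Q$.

\emph{Step 3: the ex-space.} Write $M$ as a filtered colimit of finite cell $\bS^B$-modules. By compactness of $N'$, there is a map $M_1\to M$ from a finite cell module, a lift $w_1$ of $w$, and a $\Lambda_{B'}$-linear map $\varphi_1\colon N'\to\widetilde M_1/f$ with $\varphi_1(u)=aw_1$. Put $v=zw_1$, so that
\begin{equation}\label{eq:phi}
\varphi_1(zu)=av.
\end{equation}

Now shift $M$ and $M_1$ by the same large even degree. This does not affect Step 2. By (a), we may then assume that $M_1=\bS(\Sigma E_1)$ for a cellular ex-space $E_1$ with $(d-2)$-connected fibers. We may also assume that $v$ has degree $d+2n$ with $n\ge1$, and that it is induced by the suspension of a map $E_1\to S_B^{d+2n-1}$. Consider the fiberwise map
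\[
\psi\colon E_1\vee\bigvee_{j=0}^{n-1}S_B^{d+2j-1}\longrightarrow\bigvee_{j=0}^{n-1}S_B^{2d+2j+1}
\]
defined as follows. On the $j$th sphere it is the sum of $b$, mapping to the $j$th summand, and of $-a$, mapping to the $(j-1)$st summand. The second term is omitted for $j=0$. On $E_1$ it is the map $E_1\to S_B^{d+2n-1}$ followed by $-a$, mapping to the last summand.

Let $E$ be the fiberwise mapping cone of $\psi$. Its fibers are $(d-1)$-connected finite complexes. The module $M_2=\bS(E)$ is obtained from $M_1$ by adjoining free generators $t_0,\dots,t_{n-1}$, with $|t_j|=d+2j$, and then attaching cells along
\[
bt_j-at_{j+1}\qquad(0\le j<n),\qquad\text{where }t_n=v.
\]
The class $t_0$ is induced by the collapse map $E\to S^d_B\to S^d$. This is the map $E\to S^d$ of the statement.

In $H^*(\widetilde M_2/f)$ we have $gat_j=bt_j=at_{j+1}$, and hence
\begin{equation}\label{eq:slide}
at_0=g^{-n}av.
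\end{equation}
By \eqref{eq:chain}, the map $M_1\to M$ extends to $M_2$, with $t_j\mapsto z\tau^{j-n}w$. Composing with $\theta$ gives a $\Lambda_{B'}$-linear map
\begin{equation}\label{eq:theta}
\theta_2\colon\widetilde M_2/f\longrightarrow N'\qquad\text{with}\quad\theta_2(at_0)=g^{-n}zu.
\end{equation}

\emph{Step 4: conclusion.} Let $Y$ be a space of finite type over $S_{d'}$. By (b), the $\Lambda_{Y\times Y}$-module $N_{\Gamma(Y)}$ has the direct summand
\[
(\widetilde M_2/f)\otimes_{\Lambda_{B'}}\Lambda_{Y\times Y},
\]
and $x_{\Gamma(Y)}$ is the class $at_0$ in this summand. The base change of $N'$ to $Y\times Y$ is $N_Y\otimes_\Lambda N_Y$, and $zu$ becomes $x_Y\otimes x_Y$.

By \eqref{eq:phi} and \eqref{eq:slide}, the map $g^{-n}\varphi_1$ induces a map $N_Y\otimes_\Lambda N_Y\to N_{\Gamma(Y)}$ which sends $x_Y\otimes x_Y$ to $x_{\Gamma(Y)}$. Its $\Lambda_{\Gamma(Y)}$-linear extension is the factorization in (1).

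By \eqref{eq:theta}, the base change of $\theta_2$ sends $x_{\Gamma(Y)}$ to $g^{-n}x_Y\otimes x_Y$. Since $H^*(\Lambda)$ is a graded field, this class is non-zero when $x_Y$ is. This proves (2).
\end{proof}

\subsection{Iterating the construction}

Put $d_\ell=2\ell+4$ for $\ell\ge0$. Let $\Gamma_\ell$ be the functor of Proposition \ref{prop:gadget} for the pair $(d,d')=(d_\ell,d_{\ell+1})$, and set
\[
Y_\ell^n=\Gamma_\ell\Gamma_{\ell+1}\cdots\Gamma_{\ell+n-1}(S_{d_{\ell+n}}).
\]
These spaces are simply connected finite complexes up to homotopy. They are essential by Proposition \ref{prop:gadget}(2).

The structure map $\Gamma_m(S_{d_{m+1}})\to S_{d_m}$ is a map between $(d_m-1)$-connected spaces. For $m=\ell+n$ it induces a map $Y_\ell^{n+1}\to Y_\ell^n$ over $S_{d_\ell}$. Each functor $\Gamma_i$ replaces the fiber of a map by the square of that fiber. So the connectivity of these maps tends to infinity with $n$.

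Let $Y_\ell=\lim_nY_\ell^n$. It is simply connected of finite type, and
\[
C^*(Y_\ell)\simeq\colim_nC^*(Y_\ell^n).
\]
In particular, $Y_\ell$ is essential. Since $\Gamma_\ell$ commutes with limits of towers, $Y_\ell\simeq\Gamma_\ell(Y_{\ell+1})$.

Put $Y=Y_0$. For a word $\nu$ of length $\ell$ in the letters $1$ and $2$, composing projections gives a map $p_\nu\colon Y\to Y_\ell$. Let
\[
x_\nu=p_\nu^*x_{Y_\ell}\colon\Lambda_Y\longrightarrow N_\nu=p_\nu^*N_{Y_\ell}.
\]
By Proposition \ref{prop:gadget}(1),
\begin{equation}\label{eq:idempotent}
x_\nu\text{ factors through }x_{\nu1}\otimes x_{\nu2}.
\end{equation}
The sections of the ex-spaces give two maps $Y_{\ell+1}\to Y_\ell$, each of which is a section of one projection and is constant after the other. Composing them, we obtain a section $s_\nu$ of $p_\nu$. The composite $p_\mu s_\nu$ is null whenever $\mu$ and $\nu$ are incomparable, meaning that neither word is an initial segment of the other.

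\subsection{The smashing subcategories}

\begin{thm}\label{thm:counter}
Let $Y$ be the space just constructed, and let $X=Y\times\CP$.
\begin{enumerate}
\item The only smashing subcategories of $\Mod_{C^*(Y)}$ are the two trivial ones.
\item There are $2^{\aleph_0}$ distinct smashing subcategories of $\Mod_{C^*(X)}$ whose perfect objects are exactly the perfect modules $P$ with $P[g^{-1}]\simeq0$.
\end{enumerate}
In particular, the telescope conjecture fails for $C^*(X)$.
\end{thm}
\begin{proof}
Write $R=C^*(Y)$ and $R_n=C^*(Y_0^n)$. As $Y_0^n$ is a connected finite complex, $R_n$ lies in the thick subcategory of $\Mod_{R_n}$ generated by $k$.

(1) Let $A\otimes-$ be a smashing localization of $\Mod_R$. Suppose first that $A\otimes_Rk\not\simeq0$. Then $k$ is a retract of a shift of this local module, so $k$ is local. Since $R$ is a limit of copies of $k$, it is local too, and $A\simeq R$. Now suppose that $A\otimes_Rk\simeq0$. This algebra is the colimit of the algebras $A\otimes_{R_n}k$, so one of them vanishes. As $R_n\in\Thick(k)$, we get $A\simeq0$.

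(2) Choose pairwise incomparable words $\nu_1,\nu_2,\dots$, for example $2,12,112,\dots$. For $J\subseteq\{1,2,\dots\}$, let $\Omega_J$ be the set of words which begin with some $\nu_i$, $i\in J$. Let $\cD_J$ be the full subcategory of those $\Lambda_Y$-modules $M$ for which
\[
x_\nu\colon H^*(P\otimes M)\longrightarrow H^*(N_\nu\otimes P\otimes M)
\]
is zero for all $\nu\in\Omega_J$ and all perfect $\Lambda_Y$-modules $P$.

The subcategory $\cD_J$ is closed under shifts, sums and products. To see that it is closed under extensions, let $M'\to M\to M''$ be a cofiber sequence with $M',M''\in\cD_J$. Let $m\in H^*(P\otimes M)$ and $\nu\in\Omega_J$. The class $x_{\nu2}m$ vanishes in $H^*(N_{\nu2}\otimes P\otimes M'')$, so it comes from $H^*(N_{\nu2}\otimes P\otimes M')$. It is therefore killed by $x_{\nu1}$. By \eqref{eq:idempotent}, $x_\nu m=0$.

We identify $\Lambda_Y$-modules with the $C^*(X)$-modules on which $g$ acts invertibly. Then $\cD_J$ is a stable full subcategory of $\Mod_{C^*(X)}$ which is closed under limits and colimits. A full subcategory of a presentable $\infty$-category that is closed under limits and filtered colimits is reflective \cite{RS}. The resulting localization $L_J$ onto $\cD_J$ is exact and preserves colimits, so it is smashing.

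Next we determine the perfect modules $P$ with $L_JP\simeq0$. If $P[g^{-1}]\simeq0$, then certainly $L_JP\simeq0$. For the converse, regard $\Lambda$ as a $\Lambda_Y$-algebra through a base point of $Y$. Every $x_\nu$ vanishes after this base change, so $\Lambda\in\cD_J$. Hence $L_JP\simeq0$ implies $\Hom(P,\Lambda)\simeq0$, and so $P\otimes\Lambda\simeq0$. The perfect $\Lambda_Y$-module $P[g^{-1}]$ is extended from a perfect module over some $R_n\otimes_k\Lambda$. This ring lies in $\Thick(\Lambda)$, so $P[g^{-1}]\simeq0$.

Finally, we show that the $\cD_J$ are distinct. Let $T_i$ be $\Lambda_{Y_{|\nu_i|}}$, regarded as a $\Lambda_Y$-algebra through $s_{\nu_i}$. If $i\notin J$, then every $\mu\in\Omega_J$ is incomparable with $\nu_i$. So $s_{\nu_i}^*x_\mu=0$, and $T_i\in\cD_J$. If $i\in J$, then $T_i\notin\cD_J$, because $s_{\nu_i}^*x_{\nu_i}=x_{Y_{|\nu_i|}}\neq0$. Thus $\cD_J$ determines $J$.

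The kernels of the $L_J$ are therefore distinct and contain the same perfect modules. At most one of them is generated by perfect modules.
\end{proof}

\begin{cor}
For every field $k$ there is a discrete group $G$ such that $BG$ has finite type and the telescope conjecture fails for $C^*(BG;k)$.
\end{cor}
\begin{proof}
By the Kan--Thurston theorem \cite{KT}, there is a homology equivalence $BG\to X$ for some discrete group $G$.
\end{proof}

\begin{rem}
Our results do not characterize the spaces for which the telescope conjecture holds. In particular, we do not know whether it holds for all spaces with finitely many non-zero homotopy groups, each a finite $p$-group. Theorem \ref{thm:hopf} covers those which are connected $H$-spaces, while the counterexample is not of this kind.
\end{rem}

\end{document}
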